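\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}^1}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ffi}{\varphi}
\newcommand{\ud}{\,\mathrm{d}}

\title[Vortex dynamics for $s$-fractional heat flows]{Vortex dynamics for $s$-fractional heat flows into the circle and the limit case $s\to1^-$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

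\begin{abstract}
We study the motion of vortices under the $s$-fractional heat flow of maps from the two-dimensional torus into the circle, and under its Ginzburg--Landau approximation with core radius $\ep$.

For $s<1$ the energy gives no bound on the number of vortices. Our main estimate, valid for $s\in(\frac34,1)$, recovers such a bound from the energy and its slope, through a ball construction driven by the monotonicity formula.

We deduce that, for every finite energy initial datum, the flows obtained as $\ep\to0^+$ conserve the distributional Jacobian: vortices do not move, appear or annihilate. The motion predicted by $\Gamma$-convergence as $s\to1^-$ is therefore absent at every time scale. We recover it in the approximating flows at times of order $|\log\ep|$: letting $\ep\to0^+$ and then $s\to1^-$, the vortices follow the gradient flow of the Bethuel--Brezis--H\'elein renormalized energy.
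\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
The subject of this paper is the evolution of topological singularities under the $s$-fractional heat flow into the circle,
\begin{equation}\label{HF}
u_t+(-\Delta)^su\perp T_u\Sp,\qquad |u|=1,
\end{equation}
posed on $\T:=\R^2/\Z^2$, and under its Ginzburg--Landau approximation
\begin{equation}\label{GL}
u_t+(-\Delta)^su=\ep^{-2s}(1-|u|^2)u\,.
\end{equation}

Equation \eqref{HF} is the $L^2$-gradient flow of the squared Gagliardo seminorm under the constraint $|u|=1$. In the unconstrained case, Crismale, De Luca, Kubin, Ninno and Ponsiglione \cite{CDKNP} proved that the limits of the fractional heat flows as $s\to0^+$ and $s\to1^-$ are the gradient flows of the $\Gamma$-limits of the energies. Their argument rests on uniform $\lambda$-convexity. The constraint destroys this property, and it allows for vortices.

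For $s=1$ the behavior of \eqref{GL} is classical. A vortex carries the energy $\pi|\log\ep|$, and vortices interact through the renormalized energy $W$ of \cite{BBH}. On the time scale $|\log\ep|$ they move according to
\begin{equation}\label{ODE}
\pi\dot a=-\nabla W(a).
\end{equation}
This was proven by Lin \cite{Lin} and by Jerrard and Soner \cite{JS}, and it is the model application of the theory of $\Gamma$-convergence of gradient flows of Sandier and Serfaty \cite{SS1}.

For $s<1$ a vortex has finite energy, close to $\frac{\pi}{2-2s}$. The $\Gamma$-convergence results in \cite{ABSS,CFP1,CFP2} show that, as $s\to1^-$, the quantity $\frac1{2-2s}$ takes the place of $|\log\ep|$. One would thus expect the vortices of \eqref{HF} to follow \eqref{ODE} on the time scale $\frac1{2-2s}$.

Little is known about the singularities of \eqref{HF}. The stationary theory, started in \cite{DR}, is developed in \cite{MS,MSW,MPS}. Weak solutions to the flow are constructed in \cite{SSW}, and the one-dimensional flow with $s=\frac12$ is studied in \cite{Wet,Str}. The partial regularity results in \cite{HSSW,BC,DHSW} concern instead the operator $(\partial_t-\Delta)^s$; as stressed in \cite{BC,DHSW}, the parabolic monotonicity formula they use is not available for \eqref{HF}. The slow motion of one-dimensional transition layers is analyzed in \cite{GM,DFV} by comparison principles, which do not apply to \eqref{GL}. We know of no earlier result on the motion of vortices for $s<1$.

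Our first main result, Theorem~\ref{frozen}, shows that the expectation above is wrong. For every $s\in(\frac34,1)$ and every initial datum in $H^s(\T;\Sp)$, the solutions to \eqref{HF} obtained from \eqref{GL} have a distributional Jacobian which is \emph{constant in time}. The datum need not be well prepared, and it may have infinitely many vortices. For $\ep>0$, the Jacobian needs a time of order $|\log\ep|$ to change, and this order is optimal. Our second main result, Theorem~\ref{motion}, describes what happens on that time scale: for well-prepared data, as $\ep\to0^+$ and then $s\to1^-$, the vortices follow \eqref{ODE} up to the first collision. Thus the energy of a vortex is governed by $\frac1{2-2s}$, while its friction is governed by $|\log\ep|$.

The reason is easy to guess, since a translating vortex has $u_t\notin L^2$. The difficulty is that the energy does not control the shape of the cores. A pair of opposite vortices at distance $\rho$ costs only $\rho^{2-2s}$, so the number of vortices could be a power of $1/\ep$, and many slow vortices could transport vorticity with little dissipation. We exclude this in Theorem~\ref{logbound}, which bounds the number of vortices and the classical Dirichlet integral in terms of the fractional energy and of its slope. The proof uses the ball construction of Jerrard \cite{Jer} and Sandier \cite{San}, with the degree replaced by the monotonicity formula, so that opposite vortices do not cancel. Bounds of this kind for the singularities of harmonic maps go back to \cite{AL}; see also \cite{NV}. For the motion law we sharpen this estimate by a blow-up analysis, and we use the product estimate of \cite{SS2}.

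We do not treat the range $s\in(\frac12,\frac34]$, nor weak solutions to \eqref{HF} that are not limits of \eqref{GL}. In the motion law $\ep$ is small in terms of $s$, and the threshold is not explicit.

In Section~\ref{sec1} we collect some local estimates, and in Section~\ref{sec2} we prove the bound on the Dirichlet integral. Section~\ref{sec3} describes configurations with finitely many vortices as $s\to1^-$. The main results are stated and proven in Section~\ref{sec4}.

\section{Local estimates for the fractional Ginzburg--Landau energy}\label{sec1}
Throughout the paper $s\in(\frac34,1)$, $\ep\in(0,\frac1{100})$ and $L:=|\log\ep|$. Functions on $\T$ are identified with periodic functions, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ refer to $L^2(\T)$. The constants $C,c>0$ are absolute, unless otherwise stated.

We write $A:=(-\Delta)^s$. Its kernel is $K(z)=c_s|z|^{-2-2s}$, with $c_s$ comparable to $1-s$. We have
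\[
A(vw)=vAw+wAv-2Q(v,w),\qquad Q(v,w)(x):=\frac12\int_{\R^2}(v(x)-v(y))(w(x)-w(y))K(x-y)\ud y.
\]
We set $e(v):=Q(v,v)$, summing over the components if $v$ is vector valued. Equation \eqref{GL} is the gradient flow of
\[
E^s_\ep(u):=\frac12\langle Au,u\rangle+\int_\T P\ud x,\qquad P:=\frac{(1-|u|^2)^2}{4\ep^{2s}}.
\]
We call $u$ \emph{admissible} if $u\in C^\infty(\T;\R^2)$ and $|u|\le1$. For such a map we set
\[
\lambda:=\ep^{-2s}(1-|u|^2),\quad f:=Au-\lambda u,\quad E:=E^s_\ep(u),\quad F:=\sqrt L\,\|f\|,\quad G:=\|f\|\,\|\nabla u\|.
\]
Thus $f$ is the gradient of the energy at $u$.

\subsection{The monotonicity formula}
Let $U$ be the extension of $u$ to $\R^2\times(0,+\infty)$ introduced in \cite{CS}. It solves $\operatorname{div}(y^{1-2s}\nabla U)=0$ and $-\kappa_sy^{1-2s}\partial_yU=Au$ at $y=0$, where $\kappa_s:=2^{2s-1}\Gamma(s)/\Gamma(1-s)$. Given a ball $B=B_\rho(x)$ with $\rho\le\frac14$, we denote by $B^+$ the upper half-ball over $B$, and we set
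\[
\E(B):=\frac{\kappa_s}2\int_{B^+}y^{1-2s}|\nabla U|^2+\int_BP,\qquad\Theta(x,\rho):=\rho^{2s-2}\E(B_\rho(x)).
\]
The same integrals, taken over $\T\times(0,+\infty)$ and $\T$, add up to $E$. The next lemma is standard; compare \cite{MS,MSW}.

\begin{lemma}
Let $u$ be admissible and let $B_\rho=B_\rho(x)$, with $\rho\le\frac14$. Then
\begin{gather}
\rho\frac{\ud}{\ud\rho}\E(B_\rho)\ge(2-2s)\E(B_\rho)+\rho\kappa_s\int_{\partial B_\rho^+\cap\{y>0\}}y^{1-2s}|\partial_\nu U|^2-\rho\int_{B_\rho}|f||\nabla u|,\label{poh}\\
\min_{z\in\R^2}\int_{B_{\rho/2}}|u-z|^2\le C\rho^{2s}\E(B_\rho).\label{poinc}
\end{gather}
In particular,
\begin{equation}\label{mono}
\rho\mapsto\Theta(x,\rho)+2G\rho^{2s-1}\quad\text{is nondecreasing and bounded by }2(E+G).
\end{equation}
\end{lemma}
\begin{proof}
We may assume that the center is the origin. Multiplying the equation for $U$ by $(x,y)\cdot\nabla U$ and using $\lambda u\cdot\nabla u=-\nabla P$, we get
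\[
\rho\frac{\ud}{\ud\rho}\E(B_\rho)=(2-2s)\E(B_\rho)+2s\int_{B_\rho}P+\rho\kappa_s\int_{\partial B_\rho^+\cap\{y>0\}}y^{1-2s}|\partial_\nu U|^2+\int_{B_\rho}f\cdot(x\cdot\nabla u).
\]
This gives \eqref{poh} and \eqref{mono}. For \eqref{poinc} we rescale to $\rho=1$. For $y<\frac12$, the Cauchy--Schwarz inequality yields $\int_{B_{1/2}}|u-U(\cdot,y)|^2\le Cy^{2s}\kappa_s^{-1}\E(B_1)$. We add the Poincar\'e inequality for $U(\cdot,y)$ and integrate against the measure $\kappa_sy^{1-2s}\ud y$ on $(0,\frac12)$, whose mass is comparable to $1$.
\end{proof}

\begin{remark}\label{lsc}
Let $s_k\to1$, let $v_k\to v$ in $L^2_{\rm loc}(\R^2)$ with $|v_k|\le1$, and let $V_k$ be the extensions. For every $t>0$, the measures $\kappa_{s_k}y^{1-2s_k}\ud y$ on $(0,t)$ tend to $\delta_0$. The corresponding averages of $V_k$ tend to $v$ in the sense of distributions. By Jensen's inequality, for every open set $\Omega$,
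\[
\int_\Omega|\nabla v|^2\le\liminf_{k\to+\infty}\kappa_{s_k}\int_{\Omega\times(0,t)}y^{1-2s_k}|\nabla V_k|^2.
\]
\end{remark}

\subsection{The regularity scale}
We call a ball \emph{good} if $|u|\ge\frac12$ and $\operatorname{osc}u\le\delta$ in it, where $\delta$ is the constant in the next lemma. The norm in $H^{2s}(B)$ is the restriction of the norm $\|w\|_{L^2(\R^2)}+\|Aw\|_{L^2(\R^2)}$. It controls the $H^1$ and $C^{0,1/2}$ norms, uniformly in $s$.

\begin{lemma}\label{reg}
There exists $\delta\in(0,\frac18)$ with the following property. Let $u$ be admissible and let $\rho\le\frac1{50}$. If $\rho\le\ep$, or if $B_\rho(x)$ is good, then $v:=u(x+\rho\,\cdot)$ satisfies
\[
\|v\|_{H^{2s}(B_{1/2})}+\|Av\|_{L^2(B_{1/2})}\le C\big(1+\rho^{2s-1}\|f\|_{L^2(B_\rho(x))}\big).
\]
\end{lemma}
\begin{proof}
We keep the names $\lambda$ and $f$ for the rescaled quantities. Then $Av=\lambda v+f$ and $\lambda=(\rho/\ep)^{2s}q$, where $q:=1-|v|^2\in[0,1]$. Set $\phi:=1+\|f\|_{L^2(B_1)}$ and $X(a):=\|Av\|_{L^2(B_a)}$.

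Given $\frac12\le a<b\le1$, let $h:=(b-a)/5$ and $D_j:=B_{a+jh}$. For $j=1,\dots,5$, let $\chi_j$ be a standard cut-off function between $D_{j-1}$ and $D_j$, so that $|A\chi_j|+e(\chi_j)\le Ch^{-2}(1+|x|)^{-3}$. The product rule gives
\begin{equation}\label{eq}
e(v)=v\cdot Av+\tfrac12Aq=|v|^2\lambda+v\cdot f+\tfrac12Aq.
\end{equation}
Integrating against $\chi_5$, we find $\int_{D_4}e(v)\le C(X(b)+h^{-2})$.

Let $w:=\chi_3(v-v(0))$. Then $Aw=\chi_3Av+(v-v(0))A\chi_3-2Q(\chi_3,v)$. We have $|Q(\chi_3,v)|^2\le e(\chi_3)e(v)$ in $D_4$, and $|Q(\chi_3,v)|\le|A\chi_3|$ outside $D_4$. Hence
\begin{equation}\label{Aw}
\|Aw\|_{L^2(\R^2)}\le2X(b)+Ch^{-2}.
\end{equation}
By \eqref{Aw} with $a=\frac12$ and $b=\frac34$, it is enough to show that $X(\frac34)\le C\phi$. This is clear if $\rho\le\ep$, so we assume that the ball is good.

We use the Kato--Ponce inequality $\|A|w|^2\|_{L^2}\le C\|w\|_{L^\infty}\|Aw\|_{L^2}$, see \cite{KP}; its constant is uniform for $2s\in[\frac32,2]$. It gives $\|e(w)\|_{L^2}\le C\delta\|Aw\|_{L^2}$. Since $e(v)\le e(w)+Ch^{-2}$ in $D_1$, we obtain
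\[
\|e(v)\|_{L^2(D_1)}\le C\delta X(b)+Ch^{-2}.
\]
Next we multiply \eqref{eq} by $\chi_1^2\lambda$. Notice that
\[
\int\chi_1^2qAq=\int\chi_1q\,A(\chi_1q)-\frac12\iint q(x)q(y)(\chi_1(x)-\chi_1(y))^2K(x-y)\ge-Ch^{-2}\int_{D_1}q,
\]
and that $\lambda\le2(|Av|+|f|)$ in $B_1$. Therefore
\[
\tfrac14\|\chi_1\lambda\|^2_{L^2}\le\|\chi_1\lambda\|_{L^2}\big(\|e(v)\|_{L^2(D_1)}+\phi\big)+Ch^{-2}(X(b)+\phi).
\]
As $X(a)\le\|\chi_1\lambda\|_{L^2}+\phi$, for $\delta$ small we get $X(a)\le\frac12X(b)+C(b-a)^{-2}\phi$. Iterating along radii that tend to $1$ geometrically, as in \cite[Lemma~6.1]{Giu}, we conclude that $X(\frac34)\le C\phi$.
\end{proof}

In the spirit of \cite{CN}, we define the \emph{regularity scale} of $u$ by
\[
r(x):=\max\big\{\ep,\ \sup\{\rho\le\tfrac1{50}:B_\rho(x)\text{ is good}\}\big\},
\]
with $\sup\emptyset:=0$. The function $r$ is $1$-Lipschitz, and Lemma~\ref{reg} applies whenever $\rho\le r(x)$. In particular,
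\begin{equation}\label{locgrad}
\int_{B_{r(x)/4}(x)}|\nabla u|^2\le C\Big(1+\int_{B_{r(x)/2}(x)}|f|^2\Big).
\end{equation}
Integrating against $r(x)^{-2}\ud x$, we obtain
\begin{equation}\label{grad}
\|\nabla u\|^2\le C\big(\|1/r\|^2+\|f\|^2\big).
\end{equation}
We call $z$ a \emph{core point} if $r(z)\le\frac1{100}$ and $r\ge\frac12r(z)$ in $B_{4r(z)}(z)$. Such points are found by the selection argument of Schoen \cite{Sch}.

\begin{lemma}\label{core}
If $r(x)\le\frac1{100}$, there is a core point $z$ with $r(z)\le r(x)$ and $|z-x|\le8r(x)$. Moreover, there exists $\eta>0$ such that every core point $z$ with $r(z)^{2s-1}\|f\|_{L^2(B_{6r(z)}(z))}\le1$ satisfies $\Theta(z,6r(z))\ge\eta$.
\end{lemma}
\begin{proof}
If $x$ is not a core point, we move by at most $4r(x)$ to a point where $r<r(x)/2$, and we repeat. The process stops because $r\ge\ep$.

For the second claim, Lemma~\ref{reg} shows that $v:=u(z+r(z)\,\cdot)$ is bounded in $C^{0,1/2}(B_3)$ by an absolute constant. The ball $B_{2r(z)}(z)$ is not good. If $\operatorname{osc}_{B_2}v>\delta$, the claim follows from \eqref{poinc}. Otherwise $|v|<\frac12$ somewhere in $B_2$, and then $\int_{B_{3r(z)}(z)}P\ge c\,r(z)^2\ep^{-2s}\ge c\,r(z)^{2-2s}$.
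\end{proof}

\section{A logarithmic bound for the Dirichlet integral}\label{sec2}
In this section we prove our main estimate. We set
\[
\beta:=\frac{2-2s}{2s-1},\qquad\theta:=\frac{\beta}{2-\beta}=\frac{1-s}{3s-2}.
\]
Both exponents are smaller than $1$, because $s>\frac34$.

\begin{theorem}\label{logbound}
Let $u$ be admissible.
\begin{itemize}
\item[(i)] (Number of vortices) Let $\rho\in[\ep,\frac1{100}]$. A subset of $\{r\le\rho\}$ whose points are at mutual distance at least $30\rho$ has at most $C(1+E)^2(1+G)^\beta+\rho\|f\|^2$ elements.
\item[(ii)] (Dirichlet integral) We have
\[
\|\nabla u\|^2+\|1/r\|^2\le C(1+E)^4(1+F^2)^\theta L+C\|f\|^2.
\]
\end{itemize}
\end{theorem}

\subsection{The ball construction}
\begin{lemma}\label{balls}
Let $u$ be admissible and let $\rho\le\frac14$. Assume that the closed balls $\overline B_\rho(x_1),\dots,\overline B_\rho(x_m)$ are disjoint and that $\Theta(x_j,\rho)\ge\vartheta>0$ for every $j$. Then
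\[
\vartheta\,m^{2s-1}\le R^{2s-2}E+2GR^{2s-1}\qquad\text{for every }R\in(0,\tfrac14].
\]
\end{lemma}
\begin{proof}
If $m\rho\ge R$, then $E\ge\vartheta m\rho^{2-2s}\ge\vartheta m^{2s-1}R^{2-2s}$. Otherwise we let the balls grow as in \cite{Jer,San}. All radii are multiplied by a common factor. Whenever two balls meet, we replace them by a ball that contains both and whose radius is the sum of their radii, and we repeat this until the balls are disjoint.

Let $t\in[m\rho,R]$ be the sum of the radii, and let $S(t)\le E$ be the sum of the energies $\E(B)$. At the finitely many merging times $S$ does not decrease. At the other times, summing \eqref{poh} over the balls, we get $tS'(t)\ge(2-2s)S(t)-tG$. Thus $t^{2s-2}S(t)+2Gt^{2s-1}$ is nondecreasing, and its initial value is at least $\vartheta m^{2s-1}$.
\end{proof}

\subsection{Proof of the bound}
\begin{proof}[Proof of Theorem~\ref{logbound}(i)]
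To each point of the set we associate a core point $z_j$ by Lemma~\ref{core}. The balls $\overline B_{6\rho}(z_j)$ are disjoint. At most $\rho^{4s-2}\|f\|^2\le\rho\|f\|^2$ of them satisfy $\rho^{2s-1}\|f\|_{L^2(B_{6\rho}(z_j))}>1$. Let $m$ be the number of the remaining ones; for these $\Theta(z_j,6r(z_j))\ge\eta$. Let $t$ be the largest number in $(0,\frac14]$ with $2Gt^{2s-1}\le\eta/2$.

If $6\rho\le t$, then $\Theta(z_j,6\rho)\ge\eta/2$ by \eqref{mono}. Lemma~\ref{balls} with $R=(4+G)^{-1}$ gives
\[
\tfrac\eta2m^{2s-1}\le(E+2)(4+G)^{2-2s},
\]
and the claim follows since $2s-1>\frac12$.

If $6\rho>t$, set $\rho_j:=\max\{6r(z_j),t\}\le6\rho$. Again $\Theta(z_j,\rho_j)\ge\eta/2$. Hence $E\ge\frac\eta2mt^{2-2s}$, which yields $m\le CE(1+G)^\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{logbound}(ii)]
Applying (i) to a maximal set, we get
\[
\rho^{-2}|\{r\le\rho\}|\le C(1+E)^2(1+G)^\beta+C\rho\|f\|^2.
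\]
Set $Z:=L^{-1}(\|1/r\|^2+\|f\|^2)$. By \eqref{grad}, $G\le CF\sqrt Z$. Summing the inequality above over the dyadic values of $\rho$, which are at most $CL$, we find
\[
Z\le C(1+E)^2\big(1+F^\beta Z^{\beta/2}\big)+CL^{-1}\|f\|^2.
\]
We conclude by Young's inequality and \eqref{grad}.
\end{proof}

\section{Configurations with finitely many vortices as $s\to1^-$}\label{sec3}
Here we determine the sharp constant in Theorem~\ref{logbound}(ii) for maps with $n$ simple vortices, and we compute the force acting on each vortex.

\subsection{Vorticity and renormalized energy}
Let $\Phi$ be the set of functions $\ffi\in C^2(\R^2)$ with periodic gradient, and let $\nabla^\perp:=(-\partial_2,\partial_1)$. The \emph{vorticity} of $u\in H^{1/2}(\T;\R^2)$ is the functional
\[
\J(u)[\ffi]:=-\tfrac12\langle u\times\nabla u,\nabla^\perp\ffi\rangle,\qquad\ffi\in\Phi.
\]
On periodic functions it is the distributional Jacobian of $u$, see \cite{BBM}; on linear functions it records the average of $u\times\nabla u$. We denote by $\|\cdot\|_*$ the supremum over all $\ffi$ with $|\nabla\ffi|\le1$ and $|\nabla^2\ffi|\le1$. By duality,
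\begin{equation}\label{Jcont}
\|\J(u)-\J(v)\|_*\le C\|u-v\|_{H^{1/2}}\big(\|u\|_{H^{1/2}}+\|v\|_{H^{1/2}}\big).
\end{equation}

We fix a smooth map $\Pi:\R^2\to\R^2$ with $\Pi(z)=z/|z|$ for $|z|\ge\frac14$, and standard mollifiers $\zeta_\rho$ supported in $B_\rho$. For $u$ admissible and $\rho\in[\ep,1]$, we set $u^\rho:=\Pi(u*\zeta_\rho)$. By the definition of $r$,
\begin{equation}\label{unit}
|u^\rho|=1\quad\text{in }\{r>\rho\}.
\end{equation}
Moreover $\|u^\rho-u\|^2\le C\rho^{2s}E$ and $\|u^\rho\|^2_{H^s}\le C(1+E)$. Interpolating and using \eqref{Jcont}, we get
\begin{equation}\label{Jmoll}
\|\J(u^\rho)-\J(u)\|_*\le C(1+E)\rho^{1/4}.
\end{equation}

We now fix $d_1,\dots,d_n\in\{\pm1\}$ with zero sum. Let $\mathcal O$ be the set of $a\in(\R^2)^n$ whose components are distinct in $\T$, and let $\J_a[\ffi]:=\pi\sum_id_i\ffi(a_i)$. The \emph{canonical harmonic map} $u_a\in W^{1,1}(\T;\Sp)$ is determined, up to a constant phase, by $\operatorname{div}(u_a\times\nabla u_a)=0$ and $\J(u_a)=\J_a$. The \emph{renormalized energy}
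\[
W(a):=\lim_{R\to0^+}\Big(\frac12\int_{\T\setminus\bigcup_iB_R(a_i)}|\nabla u_a|^2-\pi n|\log R|\Big)
\]
is smooth in $\mathcal O$. If $X$ is a smooth vector field which is constant near each $a_i$, transporting $u_a$ along $X$ gives
\begin{equation}\label{stress}
\int_\T\big(\nabla u_a\otimes\nabla u_a-\tfrac12|\nabla u_a|^2\mathrm{Id}\big):\nabla X=-\sum_iX(a_i)\cdot\nabla_{a_i}W(a).
\end{equation}
For these facts see \cite{BBH} and, for closed surfaces, \cite{CJ,CSe}.

We also fix $C_0>0$ and a compact set $\K\subset\mathcal O$. In the statements and proofs about well-prepared maps, constants may depend on $n$, $C_0$ and $\K$. We choose $\sigma\in(0,\frac1{8n})$ such that the components of each $a\in\K$ are at mutual distance at least $8\sigma$ in $\T$. Then $b\mapsto\J_b$ is bi-Lipschitz on $\{\max_i|b_i-a_i|\le2\sigma\}$, uniformly in $a\in\K$. Finally, we choose $0\le\ffi_0\in C_{\rm c}^\infty(B_\sigma)$ with $|\nabla\ffi_0|\le1$, $|\nabla^2\ffi_0|\le1$ and $\gamma:=\ffi_0(0)\in(0,\sigma]$.

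\begin{definition}
An admissible map $u$ is \emph{well prepared} near $a\in\K$ if
\[
E\le\frac{\pi n}{2-2s}+C_0,\qquad F\le(1-s)^{-4},\qquad\|\J(u)-\J_a\|_*\le\gamma.
\]
\end{definition}
If $\ffi_i$ is the periodic extension of $\ffi_0(\cdot-a_i)$, the last condition implies
\begin{equation}\label{sign}
d_i\,\J(u)[\ffi_i]\ge2\gamma.
\end{equation}

\begin{theorem}\label{structure}
For every $s$ close enough to $1$ there exists $\ep(s)>0$, with $|\log\ep(s)|\ge(1-s)^{-8}$, such that the following holds. If $\ep\le\ep(s)$ and $u$ is well prepared near $a$, there are points $b_i\in B_\sigma(a_i)$ such that
\begin{itemize}
\item[(i)] $r(x)\ge\sqrt\ep\,\min_i\operatorname{dist}(x,b_i)$ for every $x\in\T$;
\item[(ii)] $\|\nabla u\|^2\le(2\pi n+1-s)L$ and $\|1/r\|^2\le CL$; in particular, $G\le CF$;
\item[(iii)] for every $i$ and every $R\in[\sqrt\ep,\sigma]$,
\[
\E(B_R(b_i))\ge\frac\pi{2-2s}-\big(\pi+C(1-s)\big)|\log R|-C(1+FR).
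\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{force}
Let $s_k\to1^-$ and $\ep_k\le\ep(s_k)$. Let $u_k$ be well prepared near $a^k\to a$, and assume that the corresponding quantities $F_k$ are bounded. Then, up to a subsequence, $\|\J(u_k)-\J_b\|_*\to0$ for some $b$ with $\max_i|b_i-a_i|\le\sigma$. Moreover, if the vector fields $X_k\to X$ in $C^\infty(\T)$ are constant in a fixed neighborhood of each $b_i$, then
\[
\langle f_k,X_k\cdot\nabla u_k\rangle\to-\sum_iX(b_i)\cdot\nabla_{a_i}W(b).
\]
\end{theorem}

\subsection{Blow-up analysis for fixed $s$}
For a function $g$ on $\Sp$, let $\mathcal Ag$ be the restriction to $\Sp$ of $A(g(x/|x|))$. The operator $\mathcal A$ has the even positive kernel $\mathsf k(\phi):=\int_0^{+\infty}K(1-te^{i\phi})\,t\ud t$. By the formula for the Fourier transform of homogeneous functions, $\mathcal Ae^{ij\phi}=\mu_je^{ij\phi}$, where $\mu_0=0$ and
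\[
\mu_j=4^s\frac{\Gamma(\frac{|j|}2+1)\,\Gamma(\frac{|j|}2+s)}{\Gamma(\frac{|j|}2)\,\Gamma(\frac{|j|}2+1-s)}.
\]
Thus $\mu_j$ is comparable to $|j|^{2s}$, and $\mu_j=j^2+O(1-s)$ for fixed $j$. Integrating by parts, we see that the extension of $g(x/|x|)$ has, at every radius, the density
\[
\Theta(g):=\frac{\pi}{2-2s}\sum_j\mu_j|\hat g_j|^2,\qquad\text{where }g=\sum_j\hat g_je^{ij\phi}.
\]
We set $\Theta_s:=\Theta(e^{i\phi})=\frac{\pi\mu_1}{2-2s}=\frac\pi{2-2s}+O(1)$.

\begin{lemma}\label{cones}
Let $s$ be close enough to $1$. If $g\in H^{2s}(\Sp;\Sp)$ is not constant, $g\times\mathcal Ag=0$ and $\Theta(g)\le2\Theta_s$, then $g=e^{\pm i\phi}$ up to a constant phase.
\end{lemma}
\begin{proof}
The map $g$ is bounded in $H^{3/4}\subset C^{0,1/4}$ by an absolute constant, so its degree $j$ is bounded as well. Write $g=e^{i(j\phi+\psi)}$, where $\psi$ is periodic, and set $[\psi]:=\psi(\phi)-\psi(\phi')$. Both $g$ and $e^{ij\phi}$ solve the equation. Testing with $\psi$ and subtracting, we get
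\[
\iint\big(\sin(j(\phi-\phi')+[\psi])-\sin(j(\phi-\phi'))\big)[\psi]\,\mathsf k(\phi-\phi')\ud\phi\ud\phi'=0.
\]
By the H\"older bound, the factor multiplying $\mathsf k$ is at least $\frac12[\psi]^2$ if $|\phi-\phi'|\le c$. Elsewhere it is at least $-[\psi]^2$, and there $\mathsf k\le C(1-s)$. If $\bar\psi$ is the average of $\psi$, it follows that
\[
\mu_1\int|\psi-\bar\psi|^2\le\int\psi\,\mathcal A\psi\le C(1-s)\int|\psi-\bar\psi|^2.
\]
Hence $\psi$ is constant, and $0<\mu_j\le2\mu_1$ forces $|j|=1$.
\end{proof}

\begin{lemma}\label{blowup}
Fix $s$ and $M$. Let $u_k$ be admissible maps, with parameters $\ep_k$, such that $E_k+G_k\le M$ and $\|f_k\|\le1$. Let $z_k$ be core points and let $\rho_k\to0$ satisfy $r_k(z_k)/\rho_k\to0$. Assume that
\begin{equation}\label{pinch}
\Theta_k(z_k,R\rho_k)-\Theta_k(z_k,\rho_k/R)\to0\qquad\text{for every }R>1.
\end{equation}
Then, up to a subsequence, $v_k:=u_k(z_k+\rho_k\,\cdot)$ converges to $g(x/|x|)$ in $H^1_{\rm loc}$ and locally uniformly in $\R^2\setminus\{0\}$. Here $g\in H^{2s}(\Sp;\Sp)$ is a nonconstant solution to $g\times\mathcal Ag=0$, and $\Theta_k(z_k,\rho_k)\to\Theta(g)$.
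\end{lemma}
\begin{proof}
The functions $\rho_k^{-1}r_k(z_k+\rho_k\,\cdot)$ are $1$-Lipschitz, so we may assume that they converge locally uniformly. The zero set $\Sigma$ of the limit contains $0$, and it is finite by Theorem~\ref{logbound}(i). By Lemma~\ref{reg}, away from $\Sigma$ the maps $v_k$ are locally bounded in $H^{2s}$, and $Av_k$ is locally bounded in $L^2$. Notice that $\ep_k/\rho_k\to0$, and that the rescaled $f_k$ tend to $0$ in $L^2_{\rm loc}$. Therefore, away from $\Sigma$, we have $v_k\to v$ in $H^1_{\rm loc}$ and locally uniformly, the potential energy tends to $0$ locally, $|v|=1$ and $v\times Av=0$.

The extensions $V_k$ converge to the extension $V$ of $v$ in the weighted $H^1$ norm, locally away from $\Sigma\times\{0\}$. To see this near a given point, split $v_k-v$ into a part that tends to $0$ in $H^s(\R^2)$ and a bounded part that vanishes near the point and tends to $0$ almost everywhere. By \eqref{mono}, a half-ball of radius $t$ around a point of $\Sigma$ carries energy at most $2Mt^{2-2s}$. Hence the energies converge on every half-ball.

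By \eqref{poh} and \eqref{pinch}, $V$ is $0$-homogeneous. Thus $v=g(x/|x|)$, with $g\in H^{2s}(\Sp)\subset C^1(\Sp)$. In particular, at every point other than $0$ the density of $V$ tends to $0$ with the radius. At the points of $\Sigma$, instead, it is at least $\eta$, by Lemma~\ref{core} and \eqref{mono}. So $\Sigma=\{0\}$ and $g$ is not constant.
\end{proof}

\begin{lemma}\label{gap}
Let $s$ be close enough to $1$ and let $M>0$. There exists $N=N(s,M)$ with the following property. If $u$ is admissible, $E+G\le M$, $\|f\|\le1$ and $z$ is a core point, then
\[
\Theta(z,\rho)\ge\Theta_s-1\qquad\text{whenever }Nr(z)\le\rho\le1/N.
\]
\end{lemma}
\begin{proof}
Otherwise we find counterexamples with $\rho_k\to0$ and $r_k(z_k)/\rho_k\to0$. The function in \eqref{mono} is monotone and bounded. By the pigeonhole principle, \eqref{pinch} holds at some radii $\rho_k'\le\rho_k$ with $r_k(z_k)/\rho_k'\to0$. Lemmas~\ref{cones} and~\ref{blowup} give $\liminf_k\Theta_k(z_k,\rho_k')\ge\Theta_s$, which contradicts \eqref{mono}.
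\end{proof}

\subsection{Proof of the sharp bounds}
\begin{proof}[Proof of Theorem~\ref{structure}]
We first take $s$ close to $1$, so that in particular $\theta\le\frac15$, and then $\ep$ small in terms of $s$. We have $\|f\|\le1$. Theorem~\ref{logbound}(ii) gives $\|\nabla u\|^2\le(1-s)^{-6}L$, and so $G\le(1-s)^{-7}$. Let $N\ge100/\sigma$ be given by Lemma~\ref{gap} with $M:=(1-s)^{-8}$. Setting $R_s:=(1-s)^{14}$, we have
\[
GR_s^{2s-1}\le1,\qquad\lim_{s\to1^-}R_s^{2s-2}=1.
\]

Each ball $B_\sigma(a_i)$ contains a point $b_i$ with $r(b_i)=\ep$. Otherwise \eqref{unit} would give $\J(u^\ep)[\ffi_i]=0$, contradicting \eqref{Jmoll} and \eqref{sign}. The points $b_i$ are core points. By Lemma~\ref{gap} and \eqref{mono},
\begin{equation}\label{low}
\Theta(b_i,R)\ge\Theta_s-1-2GR^{2s-1}\qquad\text{for }N\ep\le R\le\tfrac14.
\end{equation}

We claim that
\begin{equation}\label{rlow}
r(x)\ge N^{-2}\min_i\operatorname{dist}(x,b_i)\qquad\text{for every }x\in\T,
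\end{equation}
which implies (i). Assume that \eqref{rlow} fails at $x$. Let $z$ be the core point given by Lemma~\ref{core}, and let $\rho:=Nr(x)\in[N\ep,1/N]$. The closed balls of radius $\rho$ around $z,b_1,\dots,b_n$ are disjoint. Lemmas~\ref{gap} and~\ref{balls} give
\[
(n+1)^{2s-1}(\Theta_s-1)\le R_s^{2s-2}(n\Theta_s+C)+2,
\]
which is false for $s$ close to $1$.

We turn to (ii). Since $\sum_i\Theta(b_i,R_s)\le R_s^{2s-2}(n\Theta_s+C)$, it follows from \eqref{low} and \eqref{mono} that
\begin{equation}\label{up}
\Theta(b_i,\rho)\le2\Theta_s\qquad\text{for }\rho\le R_s.
\end{equation}
Consider the annuli $\mathcal C_\rho:=B_{2\rho}(b_i)\setminus B_\rho(b_i)$, with $\rho=2^j\ep\le\sigma$ and $j\ge0$. For each $i$ there are at most $L/\log2$ of them. By \eqref{rlow} and \eqref{locgrad}, the integral of $|\nabla u|^2+r^{-2}$ over each annulus, and over the complement of their union, is bounded independently of $\ep$.

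Let $\omega:=(1-s)/(2n)$. There exists $N'$, independent of $u$ and $\ep$, such that
\begin{equation}\label{annulus}
\int_{\mathcal C_\rho}|\nabla u|^2\le(2\pi+\omega)\log2,\qquad\int_{\mathcal C_\rho}r^{-2}\le C
\end{equation}
whenever $N'\ep\le\rho\le(N')^{-2}$ and the function in \eqref{mono}, centered at $b_i$, increases by at most $1/N'$ on $[\rho/N',N'\rho]$. Indeed, by \eqref{up} and Lemmas~\ref{cones} and~\ref{blowup}, a sequence of rescaled counterexamples would converge to $x/|x|$, up to an isometry of the target. The convergence is in $H^1_{\rm loc}$ and locally uniform away from $0$, so \eqref{annulus} would eventually hold, with $C$ depending only on $\delta$. By monotonicity, the number of the remaining annuli is bounded independently of $\ep$. Summing over all annuli and taking $\ep$ small, we get (ii).

Finally, (iii) follows from \eqref{low} and from $G\le CF$, since $R^{2-2s}\Theta_s\ge\Theta_s-\pi\mu_1|\log R|$.
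\end{proof}

\subsection{Proof of the convergence of the forces}
\begin{proof}[Proof of Theorem~\ref{force}]
Here constants also depend on $\sup_kF_k$. Let $b^k$ be given by Theorem~\ref{structure}; we may assume that $b^k\to b$. By Theorem~\ref{structure}(iii), for $\sqrt{\ep_k}\le R\le\sigma$ we have
\begin{equation}\label{outer}
E_k-\sum_i\E_k(B_R(b_i^k))\le\big(\pi n+C(1-s_k)\big)|\log R|+C.
\end{equation}

\emph{Claim 1. Up to a subsequence, $u_k\to u_*$ in $H^{1/2}(\T)$.}

It is enough to show that $\|u_k(\cdot+h)-u_k\|^2\le C|h|^{2s_k}|\log|h||$ for small $h$, since this bounds $u_k$ in $H^{3/4}$. If $|h|\le\sqrt{\ep_k}$, the estimate follows from $E_k\le CL_k$. Otherwise, we cover the points at distance at least $10|h|$ from all the $b_i^k$ by balls of radius $|h|$, whose dilations by a factor $4$ have bounded overlap. We apply \eqref{poinc} to the dilated balls and use \eqref{outer} with $R=|h|$. The remaining set has measure at most $C|h|^2$.

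\emph{Claim 2. The functions $r_k$ are bounded away from $0$ on compact subsets of $\T\setminus\{b_1,\dots,b_n\}$.}

Otherwise, the selection argument of Lemma~\ref{core} gives points $z_k$, at distance bounded below from the $b_i$, such that $\rho_k:=r_k(z_k)\to0$ and $r_k\ge\rho_k/2$ in $B_{N_k\rho_k}(z_k)$, for some $N_k\to+\infty$. By Theorem~\ref{structure}(i), $\ep_k/\rho_k\to0$. By Lemma~\ref{reg}, a subsequence of $u_k(z_k+\rho_k\,\cdot)$ converges in $H^1_{\rm loc}$ and locally uniformly to a map $v:\R^2\to\Sp$ with $v\times\Delta v=0$. This map is not constant, because $B_{2\rho_k}(z_k)$ is not good.

By \eqref{outer} and \eqref{mono}, $\Theta_k(z_k,\rho)$ is bounded uniformly in $k$ and in small $\rho$. Remark~\ref{lsc} then gives $\nabla v\in L^2(\R^2)$. So the phase of $v$ is an entire harmonic function with finite Dirichlet integral. It is therefore constant, a contradiction.

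\emph{Claim 3. Up to a constant phase, $u_*=u_b$.}

By Claim 2 and Lemma~\ref{reg}, away from the points $b_i$ we have $u_k\to u_*$ in $H^{3/2}_{\rm loc}$, and $u_*$ is a harmonic map into $\Sp$. By \eqref{outer} and Remark~\ref{lsc},
\[
\frac12\int_{\T\setminus\bigcup_iB_R(b_i)}|\nabla u_*|^2\le\pi n|\log R|+C.
\]
The field $j_*:=u_*\times\nabla u_*$ is divergence free and curl free away from the $b_i$. By the last bound, the associated holomorphic function has at most simple poles. Thus, near $b_i$,
\[
j_*=d_i'\,\nabla^\perp\log|x-b_i|+c_i\nabla\log|x-b_i|+\text{a smooth field},
\]
where $d_i'\in\Z$ and $\sum_i((d_i')^2+c_i^2)\le n$. By Claim 1 and \eqref{sign}, $d_id_i'>0$ for every $i$. Hence $d_i'=d_i$ and $c_i=0$. It follows that $j_*-u_b\times\nabla u_b$ is a constant in $2\pi\Z^2$. This constant vanishes, since $\|\J(u_*)-\J_b\|_*\le\gamma+\pi n\sigma<\pi$.

Claims 1 and 3 prove the first assertion. For the second one we drop the index $k$. Choose cut-off functions $\chi_i$ with disjoint supports, equal to $1$ near $b_i$, such that $X$ has the constant value $X^i$ near $\operatorname{supp}\chi_i$. Set $w_i:=\chi_iu$ and $w:=u-\sum_iw_i$. Since $A$ commutes with translations,
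\[
\langle Au,X\cdot\nabla u\rangle=\langle Aw,X\cdot\nabla w\rangle+\sum_i\langle Aw_i,(X-X^i)\cdot\nabla w\rangle-\sum_{i\ne j}\langle X^j\cdot\nabla Aw_i,w_j\rangle.
\]
In both sums $Aw_i$ is evaluated at a fixed positive distance from $\operatorname{supp}w_i$, so these sums are $O(1-s)$. The maps $w$ converge in $H^{3/2}(\T)$, and $w=u$ on $\operatorname{supp}\nabla X$. Hence the first term tends to the left-hand side of \eqref{stress}, with $b$ in place of $a$. Finally, $-\langle\lambda u,X\cdot\nabla u\rangle=-\int P\operatorname{div}X\to0$, because $P=\ep^{2s}\lambda^2/4$ and $\lambda$ is bounded in $L^2(\operatorname{supp}\nabla X)$ by Lemma~\ref{reg}.
\end{proof}

\section{Dynamics of the vortices}\label{sec4}
Let $u_0\in H^s(\T;\R^2)$ with $|u_0|\le1$, and set $E_0:=E^s_\ep(u_0)$. The functional $E^s_\ep+\frac12\ep^{-2s}\|\cdot\|^2$ is convex, so \eqref{GL} has a unique global solution $u_\ep$ starting from $u_0$; see for instance \cite[Section~3]{CDKNP}. By the maximum principle and parabolic regularity, $u_\ep(t)$ is admissible for $t>0$. Along the flow $f=-\partial_tu_\ep$. In terms of the slow time $\tau:=t/L$, the energy identity reads
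\begin{equation}\label{energy}
\int_0^\tau F^2\ud\tau'=E_0-E^s_\ep(u_\ep(L\tau)).
\end{equation}

\subsection{The flux of vorticity}
The next estimate gains a factor $L$ by measuring the same flux at many scales. This idea underlies the product estimate of \cite{SS2}.

\begin{proposition}\label{flux}
For $0\le\tau_1<\tau_2$ we have
\[
\|\J(u_\ep(L\tau_2))-\J(u_\ep(L\tau_1))\|_*\le C(1+E_0)\ep^{1/8}+C\int_{\tau_1}^{\tau_2}F\,\frac{\|1/r\|}{\sqrt L}\ud\tau.
\]
\end{proposition}
\begin{proof}
Every smooth map $v$ satisfies $\partial_t(v\times\nabla v)=2v_t\times\nabla v+\nabla(v\times v_t)$. Hence
\begin{equation}\label{dJ}
\frac{\ud}{\ud t}\J(v)[\ffi]=-\int_\T(v_t\times\nabla v)\cdot\nabla^\perp\ffi.
\end{equation}
We write $u=u_\ep$ and take $v=u^\rho$, with $\rho=2^j\ep\in[\ep,\sqrt\ep]$. Where $r>\rho$ we have $|u*\zeta_\rho|>\frac14$, so the integrand vanishes. Since $|\nabla u^\rho|\le C/\rho$ and $r$ is $1$-Lipschitz,
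\[
\Big\|\frac{\ud}{\ud t}\J(u^\rho)\Big\|_*\le\frac C\rho\int_{\{r\le\rho\}}|u_t|*\zeta_\rho\le\frac C\rho\int_{\{r\le2\rho\}}|u_t|.
\]
The sum of the right-hand sides over all $\rho$ is at most $C\int_\T|u_t|/r\le C\|f\|\,\|1/r\|$. There are at least $cL$ values of $\rho$. We average over them, integrate in time and use \eqref{Jmoll}.
\end{proof}

We will also use the product estimate itself, in the following form.

\begin{theorem}[Product estimate \cite{SS2}]\label{product}
Let $\Omega\subset\R^3$ be a smooth bounded domain, let $\epsilon_k\to0^+$, and let $v_k\in H^1(\Omega;\R^2)$ satisfy $\int_\Omega|\nabla v_k|^2+\epsilon_k^{-2}(1-|v_k|^2)^2\le C|\log\epsilon_k|$. Up to a subsequence, the forms $\mathrm dv_k^1\wedge\mathrm dv_k^2$ converge to a measure-valued $2$-form $J$, in duality with compactly supported H\"older functions. For all continuous vector fields $X,Y$ with compact support,
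\[
\liminf_{k\to+\infty}\frac{\|X\cdot\nabla v_k\|_{L^2(\Omega)}\|Y\cdot\nabla v_k\|_{L^2(\Omega)}}{|\log\epsilon_k|}\ge\Big|\int_\Omega J(X,Y)\Big|.
\]
\end{theorem}

\subsection{The main results}
We state the two theorems and then give their proofs. By a weak solution to \eqref{HF} we mean a map $u\in L^\infty((0,+\infty);H^s(\T;\Sp))$ with $u_t\in L^2((0,+\infty)\times\T)$, such that $u\times(u_t+Au)=0$ in the sense of distributions.

\begin{theorem}\label{frozen}
Let $s\in(\frac34,1)$ and let $u_0\in H^s(\T;\R^2)$ with $|u_0|\le1$.
\begin{itemize}
\item[(i)] For all $t,t'\ge0$,
\[
\|\J(u_\ep(t))-\J(u_\ep(t'))\|_*\le C(1+E_0)^3\Big(\frac{1+|t-t'|}{|\log\ep|}\Big)^{\frac{4s-3}{6s-4}}.
\]
\item[(ii)] Assume that $|u_0|=1$. Every sequence $\ep\to0^+$ has a subsequence along which $u_\ep$ converges in $C_{\rm loc}([0,+\infty);H^{1/2})$ to a weak solution $u$ to \eqref{HF} with $u(0)=u_0$. Every such limit satisfies
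\[
\J(u(t))=\J(u_0)\qquad\text{for every }t\ge0.
\]
\item[(iii)] There exists an absolute constant $\eta_0>0$ such that, if $E_0\le\eta_0$, then $|u_\ep(t)|\ge\frac12$ on the whole of $\T$ for some $t\le|\log\ep|$.
\end{itemize}
\end{theorem}

By scaling, a sufficiently tight pair of opposite vortices has energy below $\eta_0$. By (i) and (iii), the time it takes to annihilate is then exactly of order $|\log\ep|$. The second theorem identifies the motion on this time scale.

\begin{theorem}\label{motion}
Let $a:[0,T]\to\mathcal O$ solve $\pi\dot a=-\nabla W(a)$, and let $C_0>0$. There exists a positive function $s\mapsto\ep(s)$ with the following property. Let $s_k\to1^-$ and $\ep_k\le\ep(s_k)$. Let $u_0^k\in H^{s_k}(\T;\R^2)$ satisfy $|u_0^k|\le1$ and
\[
E^{s_k}_{\ep_k}(u^k_0)\le\frac{\pi n}{2-2s_k}+C_0,\qquad\|\J(u_0^k)-\J_{a(0)}\|_*\to0.
\]
Then the corresponding solutions $u_k$ to \eqref{GL} satisfy
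\[
\lim_{k\to+\infty}\ \sup_{\tau\in[0,T]}\big\|\J\big(u_k(|\log\ep_k|\,\tau)\big)-\J_{a(\tau)}\big\|_*=0.
\]
\end{theorem}

\begin{remark}
For a suitable $C_0$ one can take $u_0^k=u_{a(0)}$. Indeed, the Fourier coefficient of this map at $\xi\in2\pi\Z^2$ is a sum of $n$ terms of modulus $2\pi|\xi|^{-2}$, oscillating like $e^{-i\xi\cdot a_i(0)}$, plus $O(|\xi|^{-3})$. Each of these terms contributes $\frac\pi{2-2s}+O(1)$ to the energy, and the cross terms stay bounded.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{frozen}]
By Theorem~\ref{logbound}(ii), along the flow we have
\begin{equation}\label{slice}
\frac{\|\nabla u_\ep\|+\|1/r\|}{\sqrt L}\le C(1+E_0)^2(1+F)^\theta+\frac{CF}L.
\end{equation}
Let $\ell:=|t-t'|/L$. By \eqref{Jcont} we may assume that $\ell\le1$. By Proposition~\ref{flux}, \eqref{slice}, \eqref{energy} and H\"older's inequality, the left-hand side in (i) is at most
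\[
C(1+E_0)^3\big(\ep^{1/8}+L^{-1}+\ell^{\frac{1-\theta}2}\big).
\]
Since $\frac{1-\theta}2=\frac{4s-3}{6s-4}$, this proves (i).

If $|u_0|=1$, then $E_0$ does not depend on $\ep$. By \eqref{energy} and the Arzel\`a--Ascoli theorem, a subsequence converges in $C_{\rm loc}([0,+\infty);H^{s'})$ for every $s'<s$, and the limit takes values in $\Sp$. The equation $u_\ep\times(\partial_tu_\ep+Au_\ep)=0$ passes to the limit. Indeed, for a test function $\chi$ we have $\langle u\times Au,\chi\rangle=\langle u^2,[A,\chi]u^1\rangle$, and the commutator has order $2s-1<s$. The conservation of $\J$ follows from (i) and \eqref{Jcont}.

Finally, let $E_0\le\eta_0\le1$. By \eqref{energy}, $F^2\le\eta_0$ at some time $t\in(0,L]$. At that time $\|f\|\le1$, and $G\le C\sqrt{\eta_0}$ by \eqref{slice}. If there were a core point, Lemma~\ref{core} and \eqref{mono} would give $\eta\le2(\eta_0+G)$, which is false for $\eta_0$ small. Hence $r>\frac1{100}>\ep$ everywhere, and (iii) follows.
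\end{proof}

\begin{proof}[Proof of Theorem~\ref{motion}]
We apply the results of Section~\ref{sec3} with $\K:=a([0,T])$, and we take $\ep(s)$ from Theorem~\ref{structure}. We regard $u_k$ as a function of the slow time $\tau$, so that
\begin{equation}\label{slow}
\partial_\tau u_k=-L_kf_k,\qquad\|\partial_\tau u_k\|^2=L_kF_k^2.
\end{equation}
Set $\Delta_k(\tau):=\|\J(u_k(\tau))-\J_{a(\tau)}\|_*$. Let $T_k$ be the first time at which $\Delta_k=\gamma$, and let $T_k:=T$ if there is no such time. It is enough to prove that $\sup_{[0,T_k]}\Delta_k\to0$, since this forces $T_k=T$ for large $k$.

\emph{Step 1: exceptional times.}
The map $u_k(\tau)$ is well prepared near $a(\tau)$ for every $\tau\in(0,T_k]$ outside the set $I_k:=\{F_k>(1-s_k)^{-4}\}$. By \eqref{energy}, $\int_{I_k}F_k^p\le C(1-s_k)^{7-4p}$ for $p\in[0,2]$. Using \eqref{slice}, $\theta\le\frac15$ and $L_k\ge(1-s_k)^{-8}$, we get
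\begin{equation}\label{bad}
\int_{I_k}\Big(1+\frac{\|\nabla u_k\|^2}{L_k}+F_k\frac{\|\nabla u_k\|+\|1/r_k\|}{\sqrt{L_k}}\Big)\ud\tau\to0.
\end{equation}
Therefore Proposition~\ref{flux} and Theorem~\ref{structure}(ii) give, uniformly in $0\le\tau_1<\tau_2\le T_k$,
\begin{equation}\label{equi}
\|\J(u_k(\tau_2))-\J(u_k(\tau_1))\|_*\le C\int_{(\tau_1,\tau_2)\setminus I_k}F_k\ud\tau+o(1).
\end{equation}

\emph{Step 2: reduction to bounded dissipation.}
Let $y_k(\tau):=\int_0^\tau F_k^2$. We use \eqref{energy} and Theorem~\ref{structure}(iii) with $R=\sigma/(1+F_k)$. This gives
\[
y_k\le C_1\log(2+F_k)\qquad\text{in }(0,T_k]\setminus I_k,
\]
with $C_1$ independent of $k$. Fix a large number $Y$. Let $\tau_k$ be the first time in $[0,T_k]$ at which $y_k=Y$, and let $\tau_k:=T_k$ if there is no such time. In $(\tau_k,T_k)\setminus I_k$ we have $F_k\ge\frac12e^{y_k/C_1}\ge1$. Since $y_k'=F_k^2$, it follows that
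\[
\int_{(\tau_k,T_k)\setminus I_k}(1+F_k)\ud\tau\le4\int_{\tau_k}^{T_k}e^{-y_k/C_1}y_k'\ud\tau\le4C_1e^{-Y/C_1}.
\]
By \eqref{bad} and \eqref{equi}, the oscillation of $\Delta_k$ on $[\tau_k,T_k]$ is at most $Ce^{-Y/C_1}+o(1)$. As $Y$ is arbitrary, it remains to show that $\sup_{[0,\tau_k]}\Delta_k\to0$ for fixed $Y$. For this we may pass to subsequences.

\emph{Step 3: the limit trajectories.}
Let $\tau_k\to\bar\tau$. On $[0,\tau_k]$, the right-hand side of \eqref{equi} is at most $C\sqrt{Y(\tau_2-\tau_1)}+o(1)$. So we may assume that $\bar\tau>0$. Every subinterval of length $\ell$ contains a time at which $F_k^2\le Y/\ell$, and Theorem~\ref{force} applies at such times. Hence a subsequence of $\J(u_k(\tau))$ converges to $\J_{b(\tau)}$, locally uniformly in $[0,\bar\tau)$. Here $b(0)=a(0)$ and $\max_i|b_i-a_i|\le\sigma$. By \eqref{equi}, $b\in H^1(0,\bar\tau)$. We will show that $b$ solves \eqref{ODE}. Then $b=a$, and the proof is complete.

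\emph{Step 4: the friction.}
Let $\psi\in C^\infty_{\rm c}(0,\bar\tau)$ with $\int\psi^2=1$. Let $\xi\in C^\infty_{\rm c}(B_\sigma;[0,1])$ be equal to $1$ near $0$, and set $\chi_i(\tau,x):=\psi(\tau)\xi(x-b_i(\tau))$. We write $\partial_0:=\partial_\tau$ and denote the coordinate vectors by $e_0,e_1,e_2$. By Theorem~\ref{structure}(ii) and \eqref{bad},
\begin{equation}\label{total}
\limsup_{k\to+\infty}\frac1{L_k}\int\psi^2\|\nabla u_k\|^2\ud\tau\le2\pi n.
\end{equation}
In view of \eqref{slow}, we may assume that the limits
\[
M^i_{\alpha\alpha'}:=\lim_{k\to+\infty}\frac1{L_k}\iint\chi_i^2\,\partial_\alpha u_k\cdot\partial_{\alpha'}u_k\ud x\ud\tau,\qquad\alpha,\alpha'\in\{0,1,2\},
\]
exist and are finite. Theorem~\ref{product} applies locally in $(0,\bar\tau)\times\R^2$ with $\epsilon_k:=\ep_k^{s_k}$, and $|\log\epsilon_k|/L_k\to1$. By Step 3, the limit form satisfies $J(e_1,e_2)=\pi\sum_id_i\delta_{b_i(\tau)}\ud\tau$.

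The choice $X=\chi_ie_1$, $Y=\chi_ie_2$ in Theorem~\ref{product} gives $M^i_{11}M^i_{22}\ge\pi^2$. Together with \eqref{total}, this yields $M^i_{11}=M^i_{22}=\pi$ for every $i$. Since $\psi$ and $\xi$ are arbitrary, $L_k^{-1}|\nabla u_k|^2\to0$ in $L^1_{\rm loc}$ away from the graphs of the $b_i$. By Theorem~\ref{product} again, $J$ is supported on these graphs.

Let $\ffi(\tau,\cdot)$ be the periodic extension of $\xi(x-b_i(\tau))\,(x_1-b_{i,1}(\tau))$. Then $\nabla^\perp\ffi=e_2$ near the graph of $b_i$. By \eqref{dJ} and an integration by parts in $\tau$,
\[
\int\chi_i^2J(e_0,e_2)=\lim_{k\to+\infty}\int\J(u_k)[\partial_\tau(\psi^2\ffi)]\ud\tau=-\pi d_i\int\psi^2\,\dot b_{i,1}\ud\tau.
\]
We now apply Theorem~\ref{product} to the fields $\chi_i(e_1+he_0)$ and $\chi_ie_2$. For every $h\in\R$ we get
\[
\pi\big(\pi+2hM^i_{01}+h^2M^i_{00}\big)\ge\pi^2\Big(1-h\int\psi^2\,\dot b_{i,1}\ud\tau\Big)^2.
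\]
Equality holds at $h=0$, so the two sides have the same derivative there. Thus
\begin{equation}\label{friction}
M^i_{01}=-\pi\int\psi^2\,\dot b_{i,1}\ud\tau.
\end{equation}

\emph{Step 5: the force.}
By \eqref{slow}, $M^i_{01}=-\lim_k\int\psi^2p_k\ud\tau$, where
\[
p_k(\tau):=\big\langle f_k,\ \xi^2(\cdot-b_i(\tau))\,\partial_1u_k\big\rangle.
\]
Fix $\Lambda>1$. Applying Theorem~\ref{force} along arbitrary sequences of times, we see that $p_k+\partial_{a_{i,1}}W(b)\to0$ uniformly on $\operatorname{supp}\psi\cap\{F_k\le\Lambda\}$. The rest of $\operatorname{supp}\psi$ has measure at most $Y/\Lambda^2$, and the integral of $|p_k|\le G_k$ over it is at most $CY/\Lambda+o(1)$, by Theorem~\ref{structure}(ii) and \eqref{bad}. Letting first $k\to+\infty$ and then $\Lambda\to+\infty$, we obtain
\[
M^i_{01}=\int\psi^2\,\partial_{a_{i,1}}W(b)\ud\tau.
\]
By \eqref{friction} and the arbitrariness of $\psi$, we conclude that $\pi\dot b_{i,1}=-\partial_{a_{i,1}}W(b)$. The same argument applies to the second coordinate. Hence $b$ solves \eqref{ODE}.
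\end{proof}

\end{document}
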